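\documentclass[10pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\var}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{The sharp growth threshold for the Jin--Xin relaxation of symmetric conservation laws with large data}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
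We determine, in every dimension $d\geq1$, the growth of the flux up to which the diffusive Jin--Xin approximation of a symmetric system of conservation laws is valid for large data. If the flux grows at most like $|u|^{1+2/d}$, then smooth data of any size generate global solutions for small relaxation parameter $\var$. These are bounded uniformly in time and in $\var$, and converge at the rate $\var^2$. For every $p>1+2/d$ we construct a symmetric flux of growth $|u|^p$ and a smooth compactly supported datum for which the limiting viscous conservation law blows up in finite time and the Jin--Xin solutions have no uniform bound. In particular, a uniformly convex entropy does not make the artificial viscosity regularization globally smooth, even in one space dimension. In dimension three we also give quadratic and quartic polynomial fluxes for which the relaxation system itself blows up, however small $\var$ is.
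\end{abstract}

\noindent\textbf{AMS Subject Classification:} 35B25; 35B44; 35K55; 35L45; 35L65

\section{Introduction}
\subsection{Presentation of the model}

The relaxation method of Jin and Xin \cite{JX} replaces a nonlinear conservation law by a larger system whose differential part is linear. In the diffusive scaling, the unknowns $u,v_1,\dots,v_d\in\R^n$ are functions of $t\geq0$ and $x\in\R^d$ and solve
\begin{equation}\label{JX}
\partial_tu+\dv v=0,\qquad \var^2\partial_tv_i+\partial_iu=f_i(u)-v_i,\qquad i=1,\dots,d,
\end{equation}
with data $(u_0,v_0)$. Here $\var>0$, and the flux $f=(f_1,\dots,f_d)$ is smooth with $f(0)=0$ and $f'(0)=0$. We have normalized the relaxation speeds by dilating the coordinates. The formal limit as $\var\to0$ is the viscous conservation law
\begin{equation}\label{VCL}
\partial_tu^*+\dv f(u^*)=\Delta u^*,\qquad u^*|_{t=0}=u_0,
\end{equation}
together with the relation $v^*=f(u^*)-\nabla u^*$.

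In one dimension, the hyperbolic scaling of the model was studied by Natalini \cite{Na}, Serre \cite{Se} and S.~Bianchini \cite{Bi}, and the diffusive scaling by Jin and Liu \cite{JL} and R.~Bianchini \cite{RB}; see also \cite{BGN}. For multi-dimensional systems, Crin-Barat and Shou \cite{CS} proved strong convergence, globally in time, for small data in Besov spaces. Crin-Barat, Shou and Zhang \cite{CSZ} extended this to an $L^p$ framework and obtained the large-time asymptotics. Large data have been reached in related problems whose limit equation is known to be regular. Examples are the relaxation of the two-dimensional Navier--Stokes equations \cite{BNP,PR} and, recently, the damped Euler--Poisson system \cite{PSX}.

This paper asks whether the smallness assumption in \cite{CS,CSZ} can be removed for systems. The natural structure for such a question is a convex entropy \cite{FL}, and we take the best possible one, $|u|^2/2$. For $p>1$, we write $f\in\cF_p$ if $f$ is as above and
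\begin{equation}\label{class}
f_i=\nabla G_i\quad\text{with }G_i\in C^\infty(\R^n;\R),\qquad |f(u)|\leq C(1+|u|)^p .
\end{equation}
The Jacobians $f_i'(u)$ are then symmetric, and smooth solutions of \eqref{VCL} satisfy
\[
\tfrac12\tfrac{d}{dt}\|u^*\|_{L^2}^2+\|\nabla u^*\|_{L^2}^2=0 .
\]

Whether this identity prevents singularities has been studied mostly for models of the Navier--Stokes equations. Plech\'a\v{c} and \v{S}ver\'ak \cite{PS} considered a family that contains a quadratic system of the form \eqref{VCL}--\eqref{class}. They proved that its compactly supported radial data give regular solutions for $d\leq4$, and they found numerical evidence of blow-up for $d\geq5$. A simple model with an energy identity that blows up in high dimensions is given in \cite{Mo}. In dimension three, Tao \cite{T1} obtained blow-up for a nonlocal averaged equation, and blow-up with a smooth force is now known for the Navier--Stokes equations themselves; see \cite{LR}. To our knowledge, the published results leave open for which pairs $(d,p)$ the unforced problems \eqref{JX} and \eqref{VCL} are regular for all $f\in\cF_p$. We settle this for all pairs.

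\subsection{Main results}

We denote by $u^\var$ the first component of the solution of \eqref{JX}, by $T_\var$ its lifespan, and by $T_0$ the lifespan of $u^*$. Up to the exponent $1+2/d$, no smallness is needed.

\begin{Thm}\label{T1}
Let $d,n\geq1$, $f\in\cF_{1+2/d}$, and let $s>d/2+4$ be an integer. For every $M>0$ there are $\var_0,C>0$ with the following property. If $\|(u_0,v_0)\|_{H^s}\leq M$ and $0<\var\leq\var_0$, then $T_\var=T_0=\infty$ and $\|u^\var\|_{L^\infty(\R_+;H^{s-1})}\leq C$. Moreover, for every $T>0$,
\begin{equation}\label{rate}
\|u^\var-u^*\|_{L^\infty(0,T;L^2)}\leq C_T\var^2,\qquad
\|v^\var-v^*\|_{L^2(0,T;L^2)}\leq C_T\var .
\end{equation}
The constant $C_T$ is independent of $\var$. If $d\geq2$, it is also independent of $T$.
\end{Thm}

Our main result is that this fails for every larger exponent, in every dimension.

\begin{Thm}\label{T2}
Let $d\geq1$ and let $p>1+2/d$ be real. Put $n=5$ if $d=1$ and $n=2d+1$ if $d\geq2$. There exist $f\in\cF_p$, positively homogeneous of degree $p$ outside a ball, and $u_0\in C_c^\infty(\R^d;\R^n)$ such that:
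\begin{itemize}
\item[\rm(i)] $T_0=1$, and for some smooth nonzero profile $U_0$ vanishing at infinity,
\begin{equation}\label{profile}
(1-t)^{\frac1{2(p-1)}}\,u^*\big(t,\sqrt{1-t}\;\cdot\,\big)\longrightarrow U_0\quad\text{in }L^\infty(\R^d)\text{ as }t\to1 ;
\end{equation}
\item[\rm(ii)] for every $v_0\in C_c^\infty$, one has $\displaystyle\sup_{t<\min\{1,T_\var\}}\|u^\var(t)\|_{L^\infty}\longrightarrow\infty$ as $\var\to0$.
\end{itemize}
If $d\geq3$ and $p=2$, the same holds with $n=3d$ and a homogeneous quadratic polynomial flux.
\end{Thm}

Finally, we show that the relaxation system itself may become singular for arbitrarily small $\var$.

\begin{Thm}\label{T3}
{\rm(i)} Let $d=3$. There exist $n$, a homogeneous quadratic polynomial $f\in\cF_2$, and smooth rational functions $u_0=O(|x|^{-1})$, $u_1=O(|x|^{-3})$ with the following property. For every $\var>0$, System \eqref{JX} has a smooth solution on $[0,1)\times\R^3$ which is unbounded in every neighborhood of the point $(1,0)$, and whose data are well prepared:
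\[
u^\var=u_0+\var^2u_1,\qquad v^\var=f(u^\var)-\nabla u^\var+O(\var^2)\qquad\text{at }t=0 .
\]
{\rm(ii)} Let $p\geq2$ be an even integer with $d(p-1)>2p$, for instance $(d,p)=(3,4)$ or $(5,2)$. Let $n=d$ and $G_i(u)=|u|^pu_i/(p+1)$. There is $u_0\in C_c^\infty$ such that, with $v_0=0$, one has $T_\var<1$ for all $\var\in[0,1]$.
\end{Thm}

\subsection{Comments on the main results}

\begin{itemize}
\item[1.] By Theorems \ref{T1} and \ref{T2}, the Jin--Xin approximation is uniformly bounded for all fluxes in $\cF_p$ and all smooth compactly supported data \emph{if and only if} $p\leq1+2/d$. The same condition characterizes global regularity for \eqref{VCL}. For quadratic symmetric fluxes, a smallness assumption such as that of \cite{CSZ} can thus be dropped for smooth data when $d\leq2$, and cannot be dropped when $d\geq3$.

\item[2.] For $d=1$, System \eqref{VCL} is the artificial viscosity regularization on which the vanishing viscosity method rests. It has global solutions for strictly hyperbolic systems and small total variation \cite{BB}. Theorem \ref{T2} shows that, for large data, a uniformly convex entropy alone does not give global smooth solutions. By scaling, this is so for every value of the viscosity.

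\item[3.] Theorem \ref{T1} combines classical ideas: the energy of \cite{BNP,PR} and $L^q$ estimates for a critical drift. The main contribution of the paper is the converse.

\item[4.] The case $p=2$, $d\geq5$, $\var=0$ of Theorem \ref{T3}(ii) is, up to a constant factor, the model of \cite{PS}. It proves the blow-up that was observed there numerically.

\item[5.] The data in Theorem \ref{T3}(i) have infinite energy. By finite speed of propagation they may be cut off outside $\{|x|\leq1+1/\var\}$. This gives $C_c^\infty$ data with $T_\var\leq1$, but their energies are not uniformly bounded.

\item[6.] Except in Theorem \ref{T3}(ii), the fluxes are constructed for the purpose. We do not claim that they are strictly hyperbolic or that the singularities are stable. In Theorem \ref{T2}(ii) we do not decide whether $T_\var$ is finite.
\end{itemize}

\subsection{Strategies of proofs}

Following an idea of Tao for wave and Schr\"odinger systems \cite{T2,T3}, we choose a self-similar solution first and the nonlinearity afterwards. Two constraints make this difficult here. Every component must obey a conservation law, and the flux must be a gradient.

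For $d=1$ the conservation laws determine the flux along the profile, and the gradient condition becomes a pointwise differential identity. It involves only the lengths of a curve $\chi$ and of its first two derivatives, and it is affine in $|\chi''|^2$. We therefore find an explicit subsolution, which exists when $p>3$. We then restore equality by bending the curve, in the spirit of Nash \cite{Nash}.

For $d\geq2$ we use radial vector fields. On such fields, a certain symmetric flux acts as a reaction term without derivatives, which exchanges energy between components at any prescribed rate. The pointwise constraint then reduces to one quadratic condition on the profile, and this condition can be met when $p>1+2/d$. With rational profiles the flux can be made polynomial, and $\var^2$ can be included among the variables.

The self-similar solutions decay slowly. We truncate them by an argument of finite codimension, a device familiar from works such as \cite{MRRS}. Theorem \ref{T3}(ii) uses Kaplan's method \cite{Ka} with a singular test function.

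\subsection{Outline of the paper}

Section \ref{S2} fixes the notation and records two computations. Theorem \ref{T1} is proved in Section \ref{S3}. The self-similar solutions are built in Section \ref{S4} and truncated in Section \ref{S5}, which proves Theorem \ref{T2}. Section \ref{S6} proves Theorem \ref{T3}. Four elementary lemmas are collected in the appendix.

\section{Preliminaries}\label{S2}

\noindent\textbf{Notations.} We write $\|\cdot\|_q$ for the norm of $L^q(\R^d)$, $\|\cdot\|=\|\cdot\|_2$, $r=|x|$, and
\[
\delta=\var^2,\qquad \cH=\partial_t-\Delta,\qquad \cL=\delta\partial_t^2+\cH .
\]
The value $\var=0$ refers to \eqref{VCL}. For data in $H^s$, $s>d/2$, both \eqref{JX} and \eqref{VCL} have a unique local solution, which persists as long as $\|u\|_\infty$ stays bounded (see e.g.\ \cite{Ma}). Eliminating $v$ from \eqref{JX} gives
\begin{equation}\label{wave}
\cL u+\dv f(u)=0,\qquad \partial_tu|_{t=0}=-\dv v_0 .
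\end{equation}
Conversely, if $u$ solves \eqref{wave} and $v$ is defined by the second equation of \eqref{JX}, then $(\delta\partial_t+1)(\partial_tu+\dv v)=0$, so that \eqref{JX} holds.

With $G=(G_1,\dots,G_d)$, we have $u\cdot\dv f(u)=\dv(u\cdot f(u)-G(u))$. We call $G$ a \emph{homogeneous potential} if it is smooth on $\R^n\setminus\{0\}$ and positively homogeneous of degree $p+1$. In that case
\begin{equation}\label{Euler}
u\cdot\dv f(u)=p\,\dv G(u).
\end{equation}

In Sections \ref{S4}--\ref{S6} we use a large parameter $\kappa>0$ and set
\[
a=\frac1{p-1},\qquad \tau=\kappa(1-t),\qquad \rho=r^2+\tau,\qquad y=\frac\tau\rho\in(0,1].
\]
Thus $pa=1+a$, and $p>1+2/d$ means $a<d/2$. Let $\cP_k$ be the space of polynomials in $y$ of degree at most $k$. We have
\begin{equation}\label{rules}
\begin{aligned}
\partial_\tau(\rho^{-m}y^k)&=\rho^{-m-1}\big(ky^{k-1}-(m+k)y^k\big),\\
r\partial_r(\rho^{-m}y^k)&=-2(m+k)(1-y)\rho^{-m}y^k .
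\end{aligned}
\end{equation}
For a radial function $g$, one has $\dv(xg)=(r\partial_r+d)g$ and $\Delta(xg)=x\Delta_Dg$, where $D=d+2$ and $\Delta_D=\partial_r^2+\frac{D-1}r\partial_r$. We define $\cH_D$ and $\cL_D$ with $\Delta_D$ in place of $\Delta$. Radial Laplacians map $\rho^{-m}\cP_k$ into $\rho^{-m-1}\cP_{k+1}$.

For $m>0$, define a linear form $\ell_{d,m}$ on polynomials by
\[
\ell_{d,m}(1)=1,\qquad \ell_{d,m}(y^{k+1})=\Big(1-\frac d{2(m+k)}\Big)\ell_{d,m}(y^k).
\]

\begin{Lemma}\label{L:div}
Let $h\in\cP_{k+1}$. Then $\rho^{-m}h\in(r\partial_r+d)(\rho^{-m}\cP_k)$ if and only if $\ell_{d,m}(h)=0$. Moreover,
\begin{equation}\label{shift}
\ell_{d,m}\big((1-y)h\big)=\frac d{2m}\,\ell_{D,m+1}(h).
\end{equation}
If $2m>d$, then $\ell_{d,m}(h)$ is a positive multiple of $\int_0^\infty\rho^{-m}h\,r^{d-1}dr$.
\end{Lemma}

\begin{proof}
By \eqref{rules}, $r\partial_r+d$ raises the degree by exactly one. Its image is therefore a hyperplane of $\rho^{-m}\cP_{k+1}$. This hyperplane is annihilated by $\ell_{d,m}$, and also by the integral when $2m>d$. Since $r^2=\rho(1-y)$ and $(r\partial_r+d)r^2=r^2(r\partial_r+D)$, the left side of \eqref{shift} vanishes on the kernel of the right side. The two sides agree for $h=1$.
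\end{proof}

Now let $d\geq2$, and let the unknown contain vector fields $\psi^1,\dots,\psi^N\in\R^d$. For $\ba\in\R^N$ write $\psi^\ba=\sum_j\ba_j\psi^j$. For $\ba,\bb,\bc\in\R^N$ we introduce the cubic \emph{exchange potential}
\[
X_i[\ba,\bb,\bc]=\frac1{d-1}\big((\psi^\bc\cdot\psi^\ba)\psi^\bb_i-(\psi^\bc\cdot\psi^\bb)\psi_i^\ba\big).
\]

\begin{Lemma}\label{L:ex}
If $\psi^j=g_jx$ and $g=(g_1,\dots,g_N)$ and $h$ are radial, then $X_i=0$ and
\[
\sum_i\partial_i\big(h\,\nabla_{\psi^j}X_i\big)=h\,(\bc\cdot g)\big((\bb\cdot g)\ba_j-(\ba\cdot g)\bb_j\big)\,x .
\]
\end{Lemma}

\begin{proof}
On these fields,
\[
(d-1)\nabla_{\psi^j}X_i=(\bc\cdot g)\big((\bb\cdot g)\ba_j-(\ba\cdot g)\bb_j\big)(x_ix-r^2e_i).
\]
For every radial $k$ one has $\sum_i\partial_i\big(k\,(x_ix-r^2e_i)\big)=(d-1)kx$.
\end{proof}

\section{Uniform estimates and relaxation limit for large data}\label{S3}

In this section $s>d/2+4$, $\|(u_0,v_0)\|_{H^s}\leq M$ and $0\leq\var\leq1$. We consider a solution on $[0,T)$ with $|u|\leq B$, and we put $w=u+\delta u_t$. Time norms are taken over $(0,T)$, and no constant depends on $T$ unless stated. The first proposition does not use the growth of $f$.

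\begin{Prop}\label{P:en}
If $\var$ is small in terms of $B$, then
\begin{gather}
\|w\|_{L^\infty_tL^2}+\|\nabla u\|_{L^2_tL^2}\leq CM,\label{en0}\\
\|u\|_{L^\infty_tH^{s-1}}+\|\nabla u\|_{L^2_tH^{s-1}}+\|u_t\|_{(L^2_t\cap L^\infty_t)H^{s-3}}\leq C_{B,M},\label{en1}
\end{gather}
where $C$ is independent of $B$.
\end{Prop}

\begin{proof}
Set
\[
E(h)=\tfrac12\|h+\delta h_t\|^2+\tfrac{\delta^2}2\|h_t\|^2+\delta\|\nabla h\|^2,\qquad D(h)=\|\nabla h\|^2+\delta\|h_t\|^2 .
\]
Apply $\partial^\alpha$ to \eqref{wave} and multiply by $h+2\delta h_t$, where $h=\partial^\alpha u$. This gives
\[
\frac d{dt}E(h)+D(h)=\int\partial^\alpha f(u):\nabla h-2\delta\int h_t\cdot\partial^\alpha\dv f(u).
\]
Let $E_k$ and $D_k$ be the sums over $|\alpha|=k$. For $k=0$ the first integral vanishes by symmetry, and the second term is at most $C_B\var D_0$. Hence $E_0'+\frac12D_0\leq0$, which yields \eqref{en0}.

For $1\leq k\leq s-1$, Moser's inequality $\|\nabla^jf(u)\|\leq C_B\|\nabla^ju\|$ gives
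\[
E_k'+\tfrac12D_k\leq C_B\big(D_{k-1}+\delta D_k\big).
\]
The last term is absorbed for small $\delta$. By induction on $k$ we obtain the first two bounds in \eqref{en1}. The third follows from them and from the equation $\delta\partial_t(u_t)+u_t=\Delta u-\dv f(u)$.
\end{proof}

The function $w$ solves a perturbation of the limit system:
\begin{equation}\label{weq}
\cH w+\dv f(w)=\dv R,\qquad R=f(w)-f(u)-\delta\nabla u_t .
\end{equation}
Since $s-3>d/2+1$, \eqref{en1} implies
\begin{equation}\label{Rsmall}
\|(w-u,R)\|_{L_t^{q_1}L^{q_2}}\leq C_{B,M}\,\delta\qquad(2\leq q_1,q_2\leq\infty).
\end{equation}
We shall use the Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
\|h\|_{2+4/d}\leq C\|h\|^{\frac2{d+2}}\|\nabla h\|^{\frac d{d+2}} .
\end{equation}
With H\"older's and Young's inequalities it gives, for every $\eta>0$,
\begin{equation}\label{drift}
\|Vh\|^2\leq\eta\|\nabla h\|^2+C_\eta\|V\|_{d+2}^{d+2}\|h\|^2 .
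\end{equation}

\begin{Prop}\label{P:inf}
Let $f\in\cF_{1+2/d}$. There is $B_0=B_0(M)$, independent of $B$, such that $|u|\leq B_0$ if $\var$ is small in terms of $B$ and $M$.
\end{Prop}

\begin{proof}
Take $\var$ so small that the norms in \eqref{Rsmall} and $\|\nabla(w-u)\|_{L^2_tL^2}$ are at most $1$. The constants below depend on $M$ but not on $B$. By \eqref{en0} and \eqref{GN}, the function $k(t)=\|w(t)\|_{2+4/d}^{2+4/d}$ satisfies $\int_0^Tk\leq C$.

Let $q=2d+4$ and $h=|w|^{q/2}$. We multiply \eqref{weq} by $|w|^{q-2}w$ and use $|f(w)|\leq C(|w|+|w|^{1+2/d})$. This gives
\[
\frac d{dt}\|h\|^2+c\|\nabla h\|^2\leq C\big\||w|^{2/d}h\big\|^2+C\|h\|^2+C\|R\|_q^q .
\]
The first term on the right is estimated by \eqref{drift}. For the second, we interpolate $\|w\|_q$ between $\|w\|$ and $\|w\|_{q(1+2/d)}$ and apply \eqref{GN} to $h$, which gives $\|h\|^2\leq\eta\|\nabla h\|^2+C_\eta$. Therefore
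\[
\frac d{dt}\|h\|^2+\|h\|^2\leq Ck(t)\|h\|^2+C ,
\]
and so $\|w(t)\|_q\leq C$. In particular $\|f(w(t))\|_{2d}\leq C$.

Finally, $\|\nabla e^{t\Delta}\|_{L^{2d}\to L^\infty}\leq Ct^{-3/4}$. Duhamel's formula for \eqref{weq} on $[\max\{0,t-1\},t]$ thus gives $\|w(t)\|_\infty\leq C$, and $|u-w|\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We may assume $B_0\geq\|u_0\|_\infty$. Taking $B=2B_0$, Proposition \ref{P:inf} and a continuity argument give global existence and the bound \eqref{en1} for $0\leq\var\leq\var_0$.

Let $h=w-u^*$, so that $h(0)=-\delta\dv v_0$. Since $f'(0)=0$, we have $|f(w)-f(u^*)|\leq CV|h|$ with $V=|w|+|u^*|$. By \eqref{weq} and \eqref{drift},
\begin{equation}\label{stab}
\frac d{dt}\|h\|^2+\frac12\|\nabla h\|^2\leq C\|V\|_{d+2}^{d+2}\|h\|^2+C\|R\|^2 .
\end{equation}
The coefficient $\|V\|_{d+2}^{d+2}$ is bounded in time. If $d\geq2$ it is also integrable on $\R_+$, because $V\in L^{2+4/d}_{t,x}\cap L^\infty_{t,x}$ and $d+2\geq2+4/d$. Gronwall's lemma and \eqref{Rsmall} give the first estimate in \eqref{rate}. They also show that $\nabla h$ and $f(w)-f(u^*)$ are $O(\delta)$ in $L^2_tL^2$.

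Next, $Z=v-f(u)+\nabla u$ solves $\delta Z_t+Z=-\delta\partial_t(f(u)-\nabla u)$. Hence $\|Z\|_{L^2_tL^2}\leq C\var$ by \eqref{en1}. Since $v-v^*=Z-R+f(w)-f(u^*)-\nabla h$, the second estimate follows.
\end{proof}

\section{Self-similar solutions}\label{S4}

\begin{Prop}\label{P:ss}
Let $p>1+2/d$ and let $n$ be as in Theorem \ref{T2}. There is a homogeneous potential $G$ for which \eqref{VCL} has a smooth solution
\begin{equation}\label{ss}
(1-t)^{-a/2}\,U_0\big(x/\sqrt{1-t}\big),\qquad t<1,
\end{equation}
where $U_0\not\equiv0$ and $U_0(x)\to0$ as $|x|\to\infty$.
\end{Prop}

\subsection{The one-dimensional case}

Here $0<a<1/2$. Put $\sigma=x/\sqrt\rho\in(-1,1)$, so that $y=1-\sigma^2$. Primes denote $\sigma$-derivatives.

\medskip\noindent\underline{Step 1: Reduction to a scalar identity.}
For $\chi\in C^\infty([-1,1];\R^n)$ let $\Phi=\rho^{(1-a)/2}\chi(\sigma)$ and $u=\Phi_x$. Then $u$ has the form \eqref{ss}. We compute
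\[
u=\rho^{-a/2}U,\qquad \Phi_\tau=\rho^{-pa/2}H,\qquad \Phi_{xx}=\rho^{-pa/2}Z,
\]
where
\[
U=y\chi'+(1-a)\sigma\chi,\qquad H=\tfrac12\big((1-a)\chi-\sigma\chi'\big),\qquad Z=yU'-a\sigma U .
\]
With $F=\kappa H+Z$, we have $u_t+(\rho^{-pa/2}F)_x=u_{xx}$. It therefore suffices to find a homogeneous potential with $\nabla G(U)=F$. By Lemma \ref{A:ext}, one exists if $U/|U|$ is an embedding of $[-1,1]$ and
\begin{equation}\label{Q}
\cQ(\chi):=p\,U'\cdot F-U\cdot F'=0 .
\end{equation}

The expression $\cQ$ is a sum over the components of $\chi$. Let $\mu_0=|\chi|^2$, $\mu_1=|\chi'|^2$, $\mu_2=|\chi''|^2$. The Gram matrix of $(\chi,\chi',\chi'')$ is
\begin{equation}\label{Gram}
\begin{pmatrix}\mu_0&\frac12\mu_0'&\frac12\mu_0''-\mu_1\\[2pt] \frac12\mu_0'&\mu_1&\frac12\mu_1'\\[2pt] \frac12\mu_0''-\mu_1&\frac12\mu_1'&\mu_2\end{pmatrix},
\end{equation}
and $\chi\cdot\chi'''=\frac12\mu_0'''-\frac32\mu_1'$, $\chi'\cdot\chi'''=\frac12\mu_1''-\mu_2$. Hence
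\begin{equation}\label{QAB}
\cQ(\chi)=\kappa\,\cA(\mu_0,\mu_1)+\cB(\mu_0,\mu_1)+(p+1)\,y^3\mu_2 .
\end{equation}
Here $\cA$ and $\cB$ are linear differential operators with polynomial coefficients, independent of $\kappa$, and $\cA=pU'\cdot H-U\cdot H'$. The operator $\cA(\cdot,0)$ has order two, with leading coefficient $\frac{1-a}4(py+\sigma^2)>0$. Consequently,
\begin{equation}\label{onto}
\cA(\cdot,0)\ \text{ maps }\ C^\infty([-1,1])\ \text{ onto itself.}
\end{equation}

\medskip\noindent\underline{Step 2: A subsolution.}
We claim that there is a smooth plane curve $\chi$, with $\chi$ and $\chi'$ linearly independent on all of $[-1,1]$, such that $\cA$ is nonpositive and compactly supported in $(-1,1)$.

We work at $\tau=1$ in the variable $x$, so that $y=(1+x^2)^{-1}$. Using $pa=1+a$, we find
\[
\rho^{-1-a}y\,\cA=p\,\Phi_{xx}\cdot\Phi_\tau-\Phi_x\cdot\Phi_{x\tau},\qquad 2\Phi_\tau=(1-a)\Phi-x\Phi_x .
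\]
Take $\Phi=A(\cos\vartheta,\sin\vartheta)$, and put $\Theta=A^2\vartheta_x^2$ and $c=2-4a^2$. Then
\begin{equation}\label{sub}
\begin{gathered}
-4a\,\rho^{-1-a}y\,\cA=\cD[A]+x\Theta_x+c\,\Theta,\\
\cD[A]:=2xA_xA_{xx}-2a^2A_x^2-2(1-a^2)AA_{xx}.
\end{gathered}
\end{equation}

Let $b>0$, $\beta=1-a-b$ and $A_0=|x|^\beta(1+x^2)^{b/2}$. From $x\partial_xA_0=(1-a-by)A_0$ and $x\partial_xy=-2y(1-y)$ we obtain
\[
\cD[A_0]=2b\,y^2x^{-2}A_0^2\,\big(2a(1-a)-b(1+3a)+b(2-b)y\big).
\]
Fix $b$ so small that the last factor is positive on $0\leq y\leq1$ and that
\begin{equation}\label{key}
\beta>2a^2 .
\end{equation}
This is possible because $1-a-2a^2=(1+a)(1-2a)>0$. It is the only place where $p>3$ is needed.

Define $A$ by replacing the factor $|x|^\beta$ in $A_0$ with $\eta^\beta\zeta_0(x/\eta)$. Here $\zeta_0$ is smooth, even, positive, and equal to $|x|^\beta$ for $|x|\geq1$. Then $\cD[A]=\cD[A_0]>0$ for $|x|\geq\eta$, and
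\[
\int_0^\eta x^{c-1}|\cD[A]|\,dx=O\big(\eta^{2\beta-4a^2}\big).
\]
By \eqref{key}, we can fix $\eta$ so small that
\[
J(x):=\int_x^\infty\xi^{c-1}\cD[A](\xi)\,d\xi>0\qquad\text{for all }x\geq0 .
\]

Next, let $\zeta_1\geq0$ be smooth, even and supported in $[-1,1]$, with $\zeta_1(0)>0$. Put $\omega_0=\Lambda\zeta_1(\cdot/x_0)$, where $\Lambda$ is chosen so that $\int_0^\infty\xi^{c-1}\omega_0\,d\xi=J(0)$. The smooth even function
\[
\Theta(x)=\int_0^1\xi^{c-1}\big(\omega_0-\cD[A]\big)(\xi x)\,d\xi
\]
solves $\cD[A]+x\Theta_x+c\Theta=\omega_0$. For $x\geq x_0$ it equals $x^{-c}J(x)>0$. For $|x|\leq x_0$ it is at least $c'\Lambda-C$, with $c'>0$ and $C$ independent of $x_0$. Since $\Lambda\to\infty$ as $x_0\to0$, we can fix $x_0$ so that $\Theta>0$ on $\R$. We define $\vartheta$ by $\vartheta_x=\sqrt\Theta/A$. By \eqref{sub}, $\cA$ is nonpositive with compact support.

It remains to check the endpoints. For large $|x|$, the functions $|x|^{a-1}A$ and $|x|^{2a+4}\cD[A]$ are smooth positive functions of $x^{-2}$, up to and including $x^{-2}=0$. The same then holds for $|x|^{2a+4}\Theta$, because $\Theta(x)=\int_1^\infty\xi^{c-1}\cD[A](\xi x)\,d\xi$ there, and hence for $|x|^3\vartheta_x$. As $d\sigma/dx=(1+x^2)^{-3/2}$, both $\rho^{-(1-a)/2}A$ and $\vartheta'$ are smooth and positive on $[-1,1]$. This proves the claim.

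\medskip\noindent\underline{Step 3: Bending the curve.}
Let $\mu_0,\mu_1$ belong to the curve of Step 2. By \eqref{onto}, we can add to $\mu_0$ a small multiple of a solution of $\cA(\cdot,0)=-y^3$. We then have, on $[-1,1]$,
\begin{equation}\label{strict}
\mu_0>0,\qquad 4\mu_0\mu_1>(\mu_0')^2,\qquad \cA(\mu_0,\mu_1)=-y^3\omega\quad\text{with $\omega>0$ smooth.}
\end{equation}

Consider the two additional components $\chi^\sharp=\kappa^{-1/2}(1,\sigma)$. The function $\cQ(\chi^\sharp)$ is bounded in every $C^k$ as $\kappa\to\infty$. By \eqref{onto}, there is a six-dimensional space $\mathcal N\subset C^\infty([-1,1])$ which $\cA(\cdot,0)$ maps onto the polynomials in $\sigma$ of degree at most five. Thus the map sending $\nu\in\mathcal N$ to the $2$-jets of $\cA(\nu,0)$ at $\pm1$ is an isomorphism. For large $\kappa$ we can therefore choose $\nu\in\mathcal N$, bounded independently of $\kappa$, such that
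\[
S=\cA(\nu,0)+\kappa^{-1}\cB(\nu,0)+\cB(\mu_0,\mu_1)+\cQ(\chi^\sharp)
\]
vanishes together with its first two derivatives at $\pm1$. Then $y^{-3}S$ is smooth on $[-1,1]$ and bounded independently of $\kappa$. Define
\[
\tilde\mu_0=\mu_0+\kappa^{-1}\nu,\qquad \tilde\mu_2=\frac{\kappa\omega-y^{-3}S}{p+1}.
\]

Form the matrix \eqref{Gram} with $(\tilde\mu_0,\mu_1,\tilde\mu_2)$. By \eqref{strict}, its upper left $2\times2$ block is uniformly positive definite for large $\kappa$. Its last diagonal entry tends to $+\infty$ uniformly, while all other entries stay bounded. So it is positive definite for large $\kappa$. Lemma \ref{A:curve} provides a curve $\tilde\chi$ in $\R^3$ with this Gram matrix. By \eqref{QAB}, the curve $\chi=(\tilde\chi,\chi^\sharp)$ in $\R^5$ satisfies \eqref{Q}.

The last two components of $U$ are $\kappa^{-1/2}\big((1-a)\sigma,\,1-a\sigma^2\big)$. The second is positive, and their quotient has a positive derivative on $[-1,1]$. Hence $U/|U|$ is an embedding. Proposition \ref{P:ss} is proved for $d=1$. \qed

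\subsection{The case $d\geq2$}

Let $\nu=(a+1)/2$. For a polynomial $P$ and $g=\rho^{-\nu}P(y)$, define
\[
q(P)=\ell_{D,a+2}\big(\rho^{a+2}\,g\,\cH_Dg\big).
\]

\begin{Lemma}\label{L:indef}
If $a<d/2$ and $\kappa$ is large, the quadratic form $q$ takes both signs on $\cP_1$.
\end{Lemma}

\begin{proof}
Put $\lambda=d/2-a>0$. By \eqref{rules}, the matrix of $q/\kappa$ in the basis $(1,y)$ converges, as $\kappa\to\infty$, to
\[
\begin{pmatrix}\nu&-\lambda/2\\ -\lambda/2&-\frac{\lambda(1-\lambda)}{2(a+2)}\end{pmatrix}.
\]
Its determinant is $-\lambda(d+2)/(8(a+2))<0$.
\end{proof}

Fix such a $\kappa$. We take $u=(\phi,\psi^1,\psi^2)\in\R^{1+2d}$ with
\[
\phi=\dv(x\rho^{-a/2})=\rho^{-a/2}(d-a+ay)>0,\qquad \psi^j=g_jx,\qquad g_j=\rho^{-\nu}P_j(y),
\]
where $(P_1,P_2)$ is a basis of $\cP_1$. This has the form \eqref{ss}. With $\beta=-\cH_D(\rho^{-a/2})$ we have $\cH\phi+\dv(x\beta)=0$.

\medskip\noindent\underline{Step 1: The energy flux.}
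The function $u\cdot\cH u=\phi\,\cH\phi+r^2g\cdot\cH_Dg$ belongs to $\rho^{-a-1}\cP_4$. By Lemmas \ref{L:indef} and \ref{A:basis}, the sum $q(P_1)+q(P_2)$ takes every real value as the basis varies. By \eqref{shift}, we can thus choose the basis so that $\ell_{d,a+1}(\rho^{a+1}u\cdot\cH u)=0$. Lemma \ref{L:div} gives $\Gamma\in\rho^{-a-1}\cP_3$ with
\begin{equation}\label{flux}
u\cdot\cH u+p\,\dv(x\Gamma)=0 .
\end{equation}
At $r=0$ this identity reads $p\Gamma=\phi\beta$.

\medskip\noindent\underline{Step 2: The equation for $\phi$.}
Let $\bc\in\R^2$ be such that $\bc\cdot g=\rho^{-\nu}$, and define $\varsigma=|\psi^\bc|^2/\phi^2$ on $\{\phi>0\}$. Along $u$ we have $\varsigma=(1-y)(d-a+ay)^{-2}$. This is a smooth coordinate on $0\leq y\leq1$, and it vanishes at $r=0$. Consider
\[
G_i^0=\phi^p\big(\gamma_1(\varsigma)\psi_i^1+\gamma_2(\varsigma)\psi_i^2\big).
\]
We require $G^0(u)=x\Gamma$ and $\partial_\phi G^0(u)=x\beta$. By homogeneity it is enough to arrange this on $\rho=1$, where all radial quantities are functions of $\varsigma$. The conditions become
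\[
g\cdot\gamma=Y_1:=\phi^{-p}\Gamma,\qquad g\cdot\partial_\varsigma\gamma=Y_2:=\frac{p\Gamma-\phi\beta}{2\varsigma\phi^p}.
\]
The function $Y_2$ is smooth, by the last sentence of Step 1. Given the first condition, the second is equivalent to $\partial_\varsigma g\cdot\gamma=\partial_\varsigma Y_1-Y_2$. The vectors $g$ and $\partial_\varsigma g$ are linearly independent, so there is a smooth solution $\gamma$. We extend it smoothly to $\R$.

\medskip\noindent\underline{Step 3: The equations for $\psi^1,\psi^2$.}
With the flux $\nabla G^0$, the equation for $\phi$ holds. The residual in the equation for $\psi^j$ has the form $\rho^{-\nu-1}W_j(y)\,x$, with $W_j\in C^\infty([0,1])$. By \eqref{Euler} and \eqref{flux}, $W\cdot g=0$. So $W$ is a smooth multiple of $(P_2,-P_1)$. We now add to $G^0$ the term
\[
\phi^{p-2}\mu(\varsigma)\,X[e_1,e_2,\bc].
\]
Since $X$ vanishes along $u$, the derivatives of the prefactor do not contribute to the flux along $u$. By Lemma \ref{L:ex}, the equation for $\phi$ is unchanged, and the residual changes by $\phi^{p-2}\mu\,\rho^{-\nu}(g_2,-g_1)\,x$. This is $\rho^{-\nu-1}x$ times $\mu$ times a smooth nonvanishing multiple of $(P_2,-P_1)$. A smooth choice of $\mu$ therefore cancels $W$.

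Finally, $u$ takes values in a cone $\{|\psi^1|+|\psi^2|\leq C\phi\}$. We multiply the potential by a smooth $0$-homogeneous cutoff which equals $1$ near this cone and vanishes near $\{\phi\leq0\}$. The result is a homogeneous potential, and Proposition \ref{P:ss} is proved. \qed

\subsection{Quadratic polynomial fluxes}

Let $z=\kappa\delta/\rho$. We denote by $\cP_{N,J}$ the space of polynomials of degree at most $N$ in $y$ and at most $J$ in $z$. We consider two cases: $J=0$ with $\delta=0$, and $J=1$ with $\delta\geq0$ arbitrary. In both, \eqref{rules} shows that $\cL_D$ maps $\rho^{-1}\cP_{N,J}$ into $\rho^{-2}\cP_{N+1,2J}$.

\begin{Prop}\label{P:quad}
Let $d\geq2$ and $N\geq2$. Let $\xi=(\xi_j)$ be a basis of $\cP_{N,J}$, and $g=\rho^{-1}\xi(y,z)$. Suppose that
\begin{equation}\label{Sigma}
g\cdot\cL_Dg+2(r\partial_r+D)\Sigma=0\qquad\text{for some }\Sigma\in\rho^{-3}\cP_{2N,3J}.
\end{equation}
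Then there are cubic forms $G_i$, independent of $\delta$, such that $u=(g_jx)_j$ solves $\cL u+\dv f(u)=0$.
\end{Prop}

\begin{proof}
Since $2N\leq3N-2$, every monomial of $\cP_{2N,3J}$ is a product $(\ba\cdot\xi)(\bb\cdot\xi)(\bc\cdot\xi)$ of three monomials of $\cP_{N,J}$, two of which have degree less than $N$ in $y$. To such a product we associate the cubic form $(\psi^\ba\cdot\psi^\bb)\psi_i^\bc$. By linearity we obtain cubic forms $G_i^0$ with $G^0(u)=r^2\Sigma\,x$.

The divergence of the corresponding flux is $x$ times a combination of terms $h$ and $r\partial_rh$, where $h$ is $\rho^{-2}$ times a product of two of the three monomials. Such an $h$ lies in $\rho^{-2}\cP_{2N-1,2J}$. Hence the residual in the $j$-th equation is $\rho^{-2}W_j\,x$ with $W_j\in\cP_{2N,2J}$. By \eqref{Euler} and \eqref{Sigma}, $W\cdot\xi=0$.

By Lemma \ref{A:ker}, $W$ is a linear combination of vectors $(\bc\cdot\xi)\big((\bb\cdot\xi)\ba-(\ba\cdot\xi)\bb\big)$. By Lemma \ref{L:ex}, subtracting the same combination of exchange potentials from $G^0$ cancels the residual.
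\end{proof}

Take $d\geq3$, $p=2$, $N=2$ and $J=0$. By Lemmas \ref{L:indef} and \ref{A:basis}, $\cP_2$ has a basis with $\sum_jq(\xi_j)=0$. Then \eqref{Sigma} holds by Lemma \ref{L:div}. Thus \emph{Proposition \ref{P:ss} holds in this case with $n=3d$ and cubic forms $G_i$.}

\section{Blow-up from compactly supported data}\label{S5}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $G$ and $U_0$ be as in Section \ref{S4}. Denote the solution \eqref{ss} by $\bar u$, and put $f^\infty=\nabla G$. Since $p>1$, the flux $f^\infty$ is $C^1$ and its derivative vanishes at $0$. Let $\zeta\in C^\infty(\R^n)$ vanish near $0$ and equal $1$ for $|u|\geq1$; if $G$ is a polynomial, take $\zeta\equiv1$ instead. The fluxes $f^k=\nabla\big(\zeta(2^{ka}\,\cdot)G\big)$ belong to $\cF_p$ and satisfy
\[
f^{k+1}(u)=2^{-pa}f^k(2^au),\qquad |f^k-f^\infty|\leq C2^{-kpa},\qquad |(f^k-f^\infty)'|\leq C2^{-k}.
\]
We prove the theorem with $f=f^k$ for a large $k$.

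\medskip\noindent\underline{Step 1: Renormalization.}
Let $\mathcal X$ be the space of continuous functions $\R^d\to\R^n$ vanishing at infinity, with the supremum norm $\|\cdot\|_\infty$. We have $\|\nabla e^{t\Delta}\|_{\mathcal X\to\mathcal X}\leq Ct^{-1/2}$. By Duhamel's formula and the singular Gronwall lemma, for small $w\in\mathcal X$ and large $k$ the solution $u$ of \eqref{VCL} with flux $f^k$ and datum $U_0+w$ exists on $[0,3/4]$ and stays close to $\bar u$. Since $2^{-a}\bar u(3/4,\cdot/2)=U_0$, we may write
\[
2^{-a}u(3/4,\cdot/2)=U_0+Lw+N_k(w).
\]
Here $L$ is obtained by solving the equation linearized at $\bar u$, with flux $f^\infty$, and then rescaling. The same estimates give $\|N_k(0)\|_\infty\leq C2^{-kpa}$. Because $(f^\infty)'$ is uniformly continuous on bounded sets, the Lipschitz constant of $N_k$ on $\{\|w\|_\infty\leq\eta\}$ tends to $0$ as $\eta\to0$ and $k\to\infty$. The rescaled solution evolves with the flux $f^{k+1}$. It therefore suffices to find $\theta<1$ and a sequence such that
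\begin{equation}\label{iter}
w_{j+1}=Lw_j+N_{k+j}(w_j),\qquad \|w_j\|_\infty\leq\eta\,\theta^j,\qquad U_0+w_0\in C_c^\infty .
\end{equation}

\medskip\noindent\underline{Step 2: The linear part.}
The operator $L$ is the sum of $w\mapsto2^{-a}(e^{3\Delta/4}w)(\cdot/2)$, which has norm at most $2^{-a}$, and a Duhamel term. The latter maps the unit ball into a set which is bounded in $C^{1/2}$. This set also vanishes uniformly at infinity, because $(f^\infty)'(\bar u)$ does so for $t\leq3/4$. The Duhamel term is thus compact, and the essential spectral radius of $L$ is at most $2^{-a}$.

Choose $\theta\in(2^{-a},1)$ such that the circle of radius $\theta$ does not meet the spectrum. Let $\Pi_+$ and $\Pi_-$ be the spectral projections for the exterior and the interior of this circle. Then $\Pi_+$ has finite rank, and for some $\theta_-<\theta<\theta_+$,
\[
\|L^j\Pi_-\|\leq C\theta_-^j,\qquad \|L^{-j}\Pi_+\|\leq C\theta_+^{-j}\qquad(j\geq0).
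\]
As $C_c^\infty$ is dense in $\mathcal X$, it contains a subspace $\mathcal E$ which $\Pi_+$ maps isomorphically onto $\Pi_+\mathcal X$.

Given $\tilde w\in\mathcal X$ and a sequence $(h_j)$ with $\sup_j\theta^{-j}\|h_j\|_\infty<\infty$, we solve $w_{j+1}=Lw_j+h_j$ with $w_0\in\tilde w+\mathcal E$ as follows. First set
\[
\Pi_+w_j=-\sum_{i\geq j}L^{j-1-i}\Pi_+h_i .
\]
This prescribes $\Pi_+w_0$, and hence determines $w_0\in\tilde w+\mathcal E$. Then set
\[
\Pi_-w_j=L^j\Pi_-w_0+\sum_{i<j}L^{j-1-i}\Pi_-h_i .
\]
The solution is linear in $(\tilde w,(h_j))$ and satisfies
\[
\sup_j\theta^{-j}\|w_j\|_\infty\leq C\Big(\|\tilde w\|_\infty+\sup_j\theta^{-j}\|h_j\|_\infty\Big).
\]

\medskip\noindent\underline{Step 3: Conclusion.}
Take $\eta$ small and then $k$ large. Choose $\varphi\in C_c^\infty$ so that $\tilde w=\varphi-U_0$ is much smaller than $\eta$. Since $2^{-pa}<\theta$, the substitution $h_j=N_{k+j}(w_j)$ defines a contraction of the ball $\{\sup_j\theta^{-j}\|w_j\|_\infty\leq\eta\}$. Its fixed point satisfies \eqref{iter}.

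Let $u_0=U_0+w_0$. The solution $u^*$ with flux $f^k$ is bounded, hence smooth, on compact subintervals of $[0,1)$. On $[1-4^{-j},1-4^{-j-1}]$ its rescaling differs from $\bar u$ by $o(1)$ as $j\to\infty$. This proves (i).

Suppose that (ii) fails. By the continuation criterion, there are $B$ and a sequence $\var\to0$ for which $T_\var\geq1$ and $|u^\var|\leq B$ on $[0,1)$. Proposition \ref{P:en} and the estimate \eqref{stab} use only the boundedness of the solutions, not the growth of $f$. They show that $u^\var(t)\to u^*(t)$ in $L^2$ for every $t<1$. Then $|u^*|\leq B$, which contradicts \eqref{profile}.
\end{proof}

\section{Blow-up of the relaxation system}\label{S6}

\subsection{Proof of Theorem \ref{T3}(i)}

We apply Proposition \ref{P:quad} with $d=3$, $D=5$ and $J=1$. An element of $\rho^{-1}\cP_{N,1}$ has the form
\[
g=A+\kappa\delta B,\qquad A=\rho^{-1}P(y),\quad B=\rho^{-2}Q(y).
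\]
Let $\langle\cdot,\cdot\rangle$ be the scalar product of $L^2(r^4dr)$ at $\tau=1$. Define quadratic forms $q_j^\kappa$ by
\[
\kappa^{-1}\langle g,\cL_5g\rangle=\sum_{j=0}^3(\kappa\delta)^jq_j^\kappa(g).
\]
We apply Lemma \ref{L:div} to each power of $\delta$. It shows that \eqref{Sigma} holds if, for each $j$, the sum of $q_j^\kappa$ over the basis vanishes. By Lemma \ref{A:basis}, it is enough to find $N$ and $\kappa$ such that no nontrivial combination of $q_0^\kappa,\dots,q_3^\kappa$ is nonnegative on $\rho^{-1}\cP_{N,1}$.

Denote $\partial_\tau$ by a dot. As $\kappa\to\infty$, the forms converge to
\begin{align*}
q_0&=-\langle A,\dot A\rangle,&
q_1&=\langle A,\ddot A\rangle-\langle A,\dot B\rangle-\langle B,\dot A\rangle,\\
q_3&=\langle B,\ddot B\rangle,&
q_2&=\langle A,\ddot B\rangle+\langle B,\ddot A\rangle-\langle B,\dot B\rangle .
\end{align*}
These are continuous with respect to $(P,Q)\in C^2([0,1])^2$, where polynomials are dense.

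\begin{Lemma}\label{L:four}
If $\sum_j\lambda_jq_j\geq0$ for all $P,Q\in C^\infty([0,1])$, then $\lambda=0$.
\end{Lemma}

\begin{proof}
Let $\zeta\in C_c^\infty(\R)$ be nonzero and $\omega=\|\zeta'\|_{L^2}/\|\zeta\|_{L^2}$, which can be any positive number. Take
\[
A=\alpha\,\tau^{1/4}r^{-5/2}\zeta\big(\log(\tau/r^2)\big),\qquad B=\beta\,\tau^{-3/4}r^{-5/2}\zeta\big(\log(\tau/r^2)\big).
\]
Up to a common positive factor,
\begin{align*}
q_0&=-\tfrac14\alpha^2,& q_1&=-\big(\omega^2+\tfrac3{16}\big)\alpha^2+\tfrac12\alpha\beta,\\
q_3&=\big(\tfrac{21}{16}-\omega^2\big)\beta^2,& q_2&=\big(\tfrac98-2\omega^2\big)\alpha\beta+\tfrac34\beta^2 .
\end{align*}
Letting $\omega\to\infty$ gives $\lambda_1,\lambda_3\leq0$ and $\lambda_2^2\leq\lambda_1\lambda_3$. Taking $\alpha=0$ and $\omega\to0$ gives $|\lambda_3|\leq\frac47\lambda_2$.

Now keep $B$, with $I=\langle r^{-2},B\rangle\neq0$, and take $A=\alpha(r^2+\eta\tau)^{-1}$ with $\eta>0$. The products $\langle A,\dot A\rangle$, $\langle A,\ddot A\rangle$, $\langle B,\dot A\rangle$ and $\langle B,\ddot A\rangle$ tend to $0$ as $\eta\to0$. Since $\int r^2B\,dr=I\tau^{-1/2}$, we have $\langle A,\dot B\rangle\to-\frac12\alpha I$ and $\langle A,\ddot B\rangle\to\frac34\alpha I$. So $\alpha I(\frac12\lambda_1+\frac34\lambda_2)$ is bounded below over $\alpha\in\R$, and $\lambda_1=-\frac32\lambda_2$.

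It follows that $\lambda_2^2\leq\frac32\cdot\frac47\lambda_2^2$, and so $\lambda_1=\lambda_2=\lambda_3=0$. Finally, $q_0$ is negative in the first test and positive for $A=\rho^{-1}$. Hence $\lambda_0=0$.
\end{proof}

For each $N$, consider the set of unit vectors $\lambda$ such that $\sum_j\lambda_jq_j\geq0$ on $\rho^{-1}\cP_{N,1}$. These sets are compact and decreasing in $N$. By Lemma \ref{L:four} and density, their intersection is empty. Hence one of them, with $N\geq2$, is empty. By compactness, this remains true for the forms $q_j^\kappa$ if $\kappa$ is large.

Proposition \ref{P:quad} now gives a quadratic flux and, for every $\var\geq0$, a rational solution $u^\var=\big((A_j+\kappa\var^2B_j)x\big)_j$ of $\cL u+\dv f(u)=0$ on $t<1$. Some linear combination of its vector components equals $x/\rho$. So $u^\var$ is unbounded near $(1,0)$.

It remains to define $v$. At $t=0$, the $j$-th vector component of $\partial_t^2u^\var$ is $h_j(r)x$ with $h_j=O(\rho^{-3})$. It is the gradient of $\gamma_j=-\int_r^\infty h_j(r')r'dr'$. Set
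\[
v_i^\var|_{t=0}=f_i(u^\var)-\partial_iu^\var+\var^2(\gamma_je_i)_j .
\]
Then $\dv v^\var=-\partial_tu^\var$ at $t=0$. As noted after \eqref{wave}, this gives a solution of \eqref{JX}. \qed

\subsection{Proof of Theorem \ref{T3}(ii)}

The flux is $O(d)$-equivariant. So radial data produce a solution $u=-h(t,r)\,x/r$, and \eqref{wave} becomes
\[
\delta h_{tt}+h_t-\Big(h_{rr}+\frac{d-1}rh_r-\frac{d-1}{r^2}h\Big)=\partial_r(h^p)+\frac{p(d-1)}{(p+1)r}\,h^p .
\]
Let $p'=p/(p-1)$. The assumption $d(p-1)>2p$ says precisely that we can choose $\alpha$ with
\[
\frac{d-1}{p+1}<\alpha<d-1-p' .
\]
Put $\varphi=r^{-\alpha}(1-r)_+^4$ and $I(t)=\int_0^1h\varphi\,r^{d-1}dr$. We test the equation against $\varphi\,r^{d-1}$. The boundary terms at $r=0$ vanish because $h=O(r)$ and $\alpha<d-1$.

Since $p$ is even, the right side contributes
\[
\int_0^1h^p\Big(-\varphi_r-\frac{d-1}{(p+1)r}\varphi\Big)r^{d-1}dr\geq c_0Y,\qquad Y:=\int_0^1h^p\varphi\,r^{d-2}dr,
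\]
where $c_0=\alpha-\frac{d-1}{p+1}>0$. By Young's inequality, the diffusion term is bounded in absolute value by
\[
C\int_0^1|h|(1-r)^2r^{d-3-\alpha}dr\leq\frac{c_0}2Y+C\int_0^1(1-r)^{4-2p'}r^{d-2-\alpha-p'}dr .
\]
The last integral is finite. H\"older's inequality gives $|I|^p\leq CY$. Hence $K=I+\delta I'$ satisfies
\[
K'\geq c|I|^p-C,\qquad K(0)=I(0),
\]
with constants independent of $\delta\in[0,1]$.

For $\delta>0$ we have
\[
I(t)=e^{-t/\delta}I(0)+\delta^{-1}\int_0^te^{-(t-t')/\delta}K(t')\,dt',
\]
and for $\delta=0$ we have $I=K$. Choose $u_0\in C_c^\infty$ radial with $I(0)$ large. A continuity argument shows that $K$ is increasing, $I\geq I(0)$ and $K'\geq\frac c2I^p$.

For $0<\theta\leq1$ and $t'\geq t+\theta$, it follows that $I(t')\geq(1-e^{-\theta})K(t)\geq\frac\theta2K(t)$. Therefore $K(t+2\theta)\geq c_1\theta^{p+1}K(t)^p$, as long as the solution exists. With $\theta=K(t)^{-1/(2p+2)}$ and $I(0)$ large, this gives $K(t+2\theta)\geq2K(t)$. The successive doubling times add up to at most $CI(0)^{-1/(2p+2)}$, which is less than $1$ for large $I(0)$. As $K$ is finite for a smooth solution, $T_\var<1$. \qed

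\appendix
\section{Appendix}

\begin{Lemma}\label{A:ext}
Let $U,F\in C^\infty([-1,1];\R^n)$. Assume that $U\neq0$, that $U/|U|$ is an embedding, and that $U\cdot F'=p\,U'\cdot F$. Then there is a function $G$, smooth on $\R^n\setminus\{0\}$ and positively homogeneous of degree $p+1$, with $\nabla G(U)=F$.
\end{Lemma}

\begin{proof}
The hypotheses and the conclusion are unchanged when $(U,F)$ is replaced by $(\lambda U,\lambda^pF)$, with $\lambda$ a smooth positive function. So we may assume $|U|=1$. The function $\Gamma=U\cdot F/(p+1)$ satisfies $\Gamma'=U'\cdot F$.

Extend $U$, $F$ and $\Gamma$ smoothly to a slightly larger interval, on which $U$ is still an embedding into the unit sphere. In a tubular neighborhood of this curve in the sphere, with normal coordinate $\nu$, set $G=\Gamma(\sigma)+F(\sigma)\cdot\nu$. Cut $G$ off away from $U([-1,1])$ and extend it by homogeneity. Then $\nabla G(U)$ and $F$ have the same scalar products with $U$, with $U'$ and with the normal vectors.
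\end{proof}

\begin{Lemma}\label{A:curve}
Let $\mu_0,\mu_1,\mu_2\in C^\infty([-1,1])$ be such that the matrix $\mathsf G=(\mathsf G_{ij})_{0\leq i,j\leq2}$ in \eqref{Gram} is positive definite. Then $\mathsf G$ is the Gram matrix of $(\chi,\chi',\chi'')$ for some $\chi\in C^\infty([-1,1];\R^3)$.
\end{Lemma}

\begin{proof}
Define $(c_0,c_1,c_2)$ by
\[
\mathsf G\,(c_0,c_1,c_2)^T=\big(\mathsf G_{02}'-\mathsf G_{12},\ \mathsf G_{12}'-\mathsf G_{22},\ \tfrac12\mathsf G_{22}'\big)^T .
\]
Solve $\chi'''=c_0\chi+c_1\chi'+c_2\chi''$, with initial values at $\sigma=0$ whose Gram matrix is $\mathsf G(0)$. Let $\mathsf C$ be the companion matrix of this equation. Both $\mathsf G$ and the Gram matrix of $(\chi,\chi',\chi'')$ solve $\mathsf Y'=\mathsf C\mathsf Y+\mathsf Y\mathsf C^T$. Hence they coincide.
\end{proof}

\begin{Lemma}\label{A:basis}
Let $q=(q_1,\dots,q_k)$ be quadratic forms on a finite-dimensional real space, and suppose that no nontrivial linear combination of them is nonnegative. Then every vector of $\R^k$ equals $\sum_jq(\xi_j)$ for some basis $(\xi_j)$.
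\end{Lemma}

\begin{proof}
The tensors $\sum_j\xi_j\otimes\xi_j$ associated with bases form the convex cone of positive definite tensors. The attainable vectors are a linear image of this cone, so they also form a convex cone. If it were not all of $\R^k$, it would lie in a half-space $\{c:\lambda\cdot c\geq0\}$ with $\lambda\neq0$. Letting all but one of the basis vectors tend to zero, we would obtain $\lambda\cdot q\geq0$.
\end{proof}

\begin{Lemma}\label{A:ker}
Let $\xi$ be a basis of $\cP_{N,J}$, and let $W$ be a vector with entries in $\cP_{2N,2J}$ such that $W\cdot\xi=0$. Then $W$ is a linear combination of vectors $(\bc\cdot\xi)\big((\bb\cdot\xi)\ba-(\ba\cdot\xi)\bb\big)$ with constant $\ba,\bb,\bc$.
\end{Lemma}

\begin{proof}
Write $Y=(y,z)$ and $\mathsf n=(N,J)$, and order multi-indices componentwise. The vector $W$ is determined by the polynomial $W(Y)\cdot\xi(\tilde Y)$. This is a combination of monomials $m_{\gamma,\beta}=Y^{\gamma-\beta}\tilde Y^\beta$ which are \emph{admissible}, meaning that $0\leq\beta\leq\mathsf n$ and $0\leq\gamma-\beta\leq2\mathsf n$. It vanishes for $\tilde Y=Y$. So, for each $\gamma$, the coefficients of the $m_{\gamma,\beta}$ add up to zero. The admissible $\beta$ form a box. It therefore suffices to treat the differences $m_{\gamma,\beta}-m_{\gamma,\beta+e_i}$ of two admissible monomials.

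If $\beta$, $\beta'$ and $\gamma-\beta-\beta'$ all lie between $0$ and $\mathsf n$, then $m_{\gamma,\beta}-m_{\gamma,\beta'}$ comes from a vector of the stated form. Indeed, take $\ba\cdot\xi=Y^\beta$, $\bb\cdot\xi=Y^{\beta'}$ and $\bc\cdot\xi=Y^{\gamma-\beta-\beta'}$. When $\beta$ and $\beta+e_i$ are both admissible, the componentwise minimum $\beta'=\min\{\mathsf n,\gamma-\beta-e_i\}$ satisfies this condition with each of them. Subtracting the two resulting differences completes the proof.
\end{proof}

\end{document}
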